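\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\bA}{\bar A}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{Random walks with matrix echoes:\\ scaling exponents and limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

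\begin{abstract}
A random walk with matrix echoes builds each step by choosing one of its earlier steps uniformly at random and multiplying it by an independent random matrix. The model contains the elephant random walk in any dimension, the step-reinforced and counterbalanced walks, and the random walk with echoed steps for echoes of either sign. We determine its almost sure scaling exponent for every echo law with a finite second moment. No positivity, invertibility or irreducibility is assumed. The exponent comes from a variational formula over flags of invariant subspaces. It is not determined by the mean of the matrix and the moments of its products: transposing the echo can change it from $1$ to $1/2$. We also obtain an almost sure expansion of the walk, with an exact description of the terms that do not vanish. Finally, we prove an invariance principle with random covariance when the largest step is negligible, and a stable limit theorem in a regime where it is not. The proofs combine branching random walks, martingales and the structure of finite-dimensional algebras.
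\end{abstract}

\section{Introduction}

The \emph{elephant random walk} (ERW) of Sch\"utz and Trimper \cite{ST} is the basic example of a walk whose rate of diffusion is changed by its memory. At each time it recalls a uniformly chosen earlier step and multiplies it by a random sign. Its scaling exponent is the larger of $1/2$ and the mean of that sign, and the limit is Gaussian or non-Gaussian accordingly \cite{BB,Bercu}. Later models keep the uniform recall and vary what is done to the recalled step.
\begin{itemize}
\item In the \emph{multidimensional ERW} of Bercu and Laulin \cite{BL}, it is multiplied by a random signed permutation matrix.
\item In the \emph{step-reinforced}, \emph{counterbalanced} and \emph{unbalanced} random walks \cite{NRBM,Count,Aguech}, it is repeated or reversed with probability $p$, and is otherwise replaced by a fresh step.
\item In the \emph{random walk with echoed steps} (RWES) of Portillo del Valle \cite{PdV}, it is multiplied with probability $p$ by an independent real factor $\xi$. For $\xi\ge0$, that paper proves laws of large numbers and almost sure limits at the scale $n^{p\E\xi}$. It also shows that, when $p\E\xi>1$, the limit vanishes exactly if $\E[\xi\log\xi]\ge\E\xi$. Signed echoes and weak convergence are left open there.
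\item Peres and Qin \cite{PQ} allow a general random transformation of the recalled step, and prove upper bounds on the transition probabilities.
\end{itemize}
In the first two families a recalled step keeps its length. For steps of finite variance, the exponent can then be read from a mean matrix, as for a P\'olya urn \cite{Janson}. The vanishing limit in \cite{PdV} shows that this fails once steps can be stretched. How far does the walk go in that case? We answer this question for linear and affine transformations in any dimension.

Let $A,A_1,A_2,\dots$ be i.i.d.\ random matrices acting on $V=\R^d$. Let $\U[n]$ be uniform on $\{1,\dots,n-1\}$, with all these variables independent. The \emph{random walk with matrix echoes} started from $x\in V$ is
\begin{equation}\label{eq:model}
X_1=x,\qquad X_n=A_nX_{\U[n]}\quad(n\ge2),\qquad S_n=X_1+\cdots+X_n .
\end{equation}
A random first step is handled by conditioning. Fresh steps, and affine maps in general, are included by adding one coordinate. For instance, let $\eps\sim\mathrm{Bernoulli}(p)$, the echo $\xi$ and the fresh step $\eta$ be independent. The RWES is the first coordinate of \eqref{eq:model} for
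\begin{equation}\label{eq:rwes}
A=\begin{pmatrix}\eps\xi&(1-\eps)\eta\\0&1\end{pmatrix},\qquad x=\begin{pmatrix}\eta_1\\1\end{pmatrix}.
\end{equation}
This matrix is triangular and may be singular, so the usual hypotheses on products of random matrices exclude the motivating example.

Write $\bA=\E A$. Since $\E S_{n+1}=(\Id+\bA/n)\E S_n$, the mean of the walk grows like $n^{\bA}$. It competes with the size of the steps, which we describe first. A subspace $F$ is \emph{invariant} if $AF\subset F$ a.s. A \emph{subquotient} is a space $M=F/F'$ with $F'\subsetneq F$ invariant. It is a \emph{factor} if it has no invariant subspace other than $0$ and $M$. Thus the factors are the irreducible diagonal blocks in a block triangular form of $A$. Suppose that $\E\|A\|^q<\infty$ for some $q>0$. For $\theta\in(0,q]$ put
\[
m_M(\theta)=\lim_{j\to\infty}\big(\E\|A_j\cdots A_1\|_M^\theta\big)^{1/j},
\]
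where $\|\cdot\|_M$ is the operator norm on $M$. Define
\begin{equation}\label{eq:gamma}
\gamma_q=\inf_{0=V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_r=V}\ \ \inf_{q\ge\theta_1\ge\cdots\ge\theta_r>0}\ \ \max_{1\le i\le r}\frac{m_{V_i/V_{i-1}}(\theta_i)}{\theta_i},
\end{equation}
where the first infimum runs over all flags of invariant subspaces.

The walk stays in the smallest invariant subspace containing $x$. Nilpotent echo laws are degenerate, since the walk then grows more slowly than any power of $n$. We therefore assume that
\begin{equation}\label{eq:H}
x\text{ lies in no proper invariant subspace},\qquad \p(A_d\cdots A_1\ne0)>0.\tag{H}
\end{equation}
We observe the walk through a linear map $\ell:V\to\R^{d'}$. We call $\ell$ \emph{faithful} if its kernel contains no non-zero invariant subspace. The identity is faithful, and any $\ell\neq0$ becomes faithful after passing to a quotient of $V$.

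\begin{theorem}\label{thm:steps}
Assume \eqref{eq:H} and $\E\|A\|^q<\infty$, where $q>0$. For every faithful $\ell$,
\[
\Big(\sum_{k\le n}|\ell X_k|^q\Big)^{1/q}=n^{\gamma_q+o(1)}\qquad\text{a.s.}
\]
\end{theorem}

If $A$ has all moments, letting $q\to\infty$ shows that the largest step has exponent $\lim_q\gamma_q$. This is a law of large numbers for the maximum of a branching random walk of matrices. Grama, Mentemeier and Xiao \cite{GMX} proved such a law on Galton--Watson trees, together with a logarithmic correction, for invertible matrices having a density and acting irreducibly.

The closest ancestor of \eqref{eq:gamma} is the formula of Biggins \cite{Big12} for the speed of a reducible branching random walk with finitely many types. It has the same ordered parameters $\theta_i$, and Biggins shows that it reduces to pairs of classes of types. In our setting there is no graph of types, and the entries of a product may cancel. The role of the graph will be played by the radical of the algebra generated by $A$.

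Our main result describes the walk itself. Let $q\in(1,2]$. Let $V^\star$ be the largest invariant subspace all of whose factors $I$ satisfy
\begin{equation}\label{eq:tame}
\inf_{1\le\theta\le q}\frac{m_I(\theta)}{\theta}\le\gamma_q .
\end{equation}
Let $E^\star\subset V^\star$ be the real spectral subspace of $\bA|_{V^\star}$ for the eigenvalues with real part larger than $\gamma_q$. On this subspace $\Gamma(n+\bA)/\Gamma(n)=n^{\bA}(\Id+O(1/n))$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H} and $\E\|A\|^q<\infty$, where $q\in(1,2]$.
\begin{enumerate}
\item[\textbf{i)}] There is a random vector $W\in E^\star$ such that
\[
S_n=\frac{\Gamma(n+\bA)}{\Gamma(n)}\,W+R_n,\qquad |R_n|\le n^{\gamma_q+o(1)}\quad\text{a.s.}
\]
Moreover, $\p(W\in F)=0$ for every $\bA$-invariant subspace $F\subsetneq E^\star$.
\item[\textbf{ii)}] Let $q=2$ and let $\ell$ be faithful. Let $\gamma(\ell)$ be the largest among $\gamma_2$ and the real parts of those eigenvalues of $\bA|_{E^\star}$ whose generalized eigenspace is not annihilated by $\ell$. Then
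\[
\max_{k\le n}|\ell S_k|=n^{\gamma(\ell)+o(1)}\qquad\text{a.s.}
\]
If $\ell$ vanishes on $E^\star$, then also $\log|\ell S_n|/\log n\to\gamma_2$ in probability.
\end{enumerate}
\end{theorem}

For a scalar echo $\xi\ge0$ and $p=1$, one has $E^\star\neq0$ exactly when $\E[\xi\log\xi]<\E\xi$. So part i) contains the dichotomy of \cite{PdV}. In general, an eigenvalue larger than $\gamma_q$ contributes only if it belongs to a factor satisfying \eqref{eq:tame}.

The order of the factors in \eqref{eq:gamma} matters. Let $\zeta$ equal $\pm e^4$ with probability $e^{-4}/2$ each, and $0$ otherwise. Let $\varsigma,\varsigma'$ be uniform signs, with all three variables independent, and consider
\[
A=\begin{pmatrix}\zeta&\delta\varsigma\\0&\varsigma'\end{pmatrix},\qquad \delta\ne0,\qquad x=\begin{pmatrix}1\\1\end{pmatrix}.
\]
The matrices $A$ and $A^\top$ have mean zero and the same function $m_V$. Each has a single invariant line, and its factors have $m(\theta)=e^{4(\theta-1)}$ and $m(\theta)=1$. Formula \eqref{eq:gamma} gives $\gamma_2=1$ for $A$, however small $\delta$ is. For $A^\top$ it gives $\gamma_2=\max(1/2,4e^{-3})=1/2$.

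For the RWES we obtain the exponent for echoes of either sign.

\begin{corollary}\label{cor:rwes}
Let $S$ be the RWES with $p\in(0,1)$ and $\xi,\eta\in L^2$. Exclude the case where, for some constant $z$, $\eta=z=\xi z$ a.s. Suppose that $\lambda=p\E\xi\neq1$, and put
\[
c=\frac{(1-p)\E\eta}{1-\lambda},\qquad m(\theta)=p\,\E|\xi|^\theta,\qquad \gamma=\inf_{0<\theta\le2}\frac{1\vee m(\theta)}{\theta}.
\]
\begin{enumerate}
\item[\textbf{i)}] If $1\vee m(\theta)<\lambda\theta$ for some $\theta\in(1,2]$, then $n^{-\lambda}(S_n-cn)$ converges a.s.\ to a limit which is a.s.\ non-zero.
\item[\textbf{ii)}] Otherwise $\max_{k\le n}|S_k-ck|=n^{\gamma+o(1)}$ a.s., and $\log|S_n-cn|/\log n\to\gamma$ in probability.
\end{enumerate}
\end{corollary}

The case $\lambda=1$ is covered by Theorem \ref{thm:main} as well, with a possible Jordan block.

We turn to limits in law. The function $q\mapsto\gamma_q$ is non-increasing, and the fluctuations are Gaussian whenever it still decreases beyond $q=2$. Let $P^+$ be the spectral projection of $\bA$ for the eigenvalues with real part larger than $\gamma_2$, and let $P^-=\Id-P^+$. Let $R_n$ be the remainder of Theorem \ref{thm:main} for $q=2$.

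\begin{theorem}\label{thm:gauss}
Assume \eqref{eq:H}, and that $\E\|A\|^q<\infty$ and $\gamma_q<\gamma_2$ for some $q>2$. There is an integer $r\ge0$ such that, with $b_n=n^{\gamma_2}(\log n)^{r/2}$,
\[
\frac1{b_n^2}\sum_{k\le n}X_kX_k^\top\to\Xi,\qquad \frac{S_n}{\sqrt n\,b_n}\to v\qquad\text{a.s.}
\]
Here $\Xi\ne0$ a.s., and $v=0$ unless $\gamma_2=1/2$. Put $\Sigma=\Xi-vv^\top$ and $\mathcal N_t=\Sigma^{1/2}\mathcal B_{t^{2\gamma_2}}$, where $\mathcal B$ is an independent standard Brownian motion in $\R^d$.
\begin{enumerate}
\item[\textbf{i)}] If no eigenvalue of $\bA$ has real part $\gamma_2$, then, in law and locally uniformly in $t>0$,
\[
\frac{R_{\lfloor nt\rfloor}}{b_n}\Longrightarrow\int_0^t(t/s)^{\bA}P^-\,d\mathcal N_s-\int_t^\infty(t/s)^{\bA}P^+\,d\mathcal N_s .
\]
\item[\textbf{ii)}] If $u$ is a linear form with $u\bA=\gamma_2u$, then
\[
\frac{uS_n}{b_n\sqrt{\log n}}\Longrightarrow\sqrt{\frac{2\gamma_2}{r+1}}\;u\mathcal N_1 .
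\]
\end{enumerate}
\end{theorem}

In the diffusive RWES the limit is a noise reinforced Brownian motion, see Remark \ref{rem:diffusive}. If instead $\gamma_q=\gamma_2$ for some $q>2$, then H\"older's inequality shows that the largest step has the same exponent as the fluctuations. We call the walk \emph{frozen} in this case. Our last result identifies the limit in one frozen regime, which can occur even for bounded echoes.

Consider the affine walk $X_n=A_nX_{\U[n]}+B_n$ in $\R^d$, where the pairs $(A_n,B_n)$ are i.i.d. Write $m=m_{\R^d}$. If $m(\theta)<1$ for some $\theta$, the recursion $y\mapsto Ay+B$ has a unique stationary law; let $X_*$ have this law. We use the hypothesis
\begin{equation}\label{eq:K}
\varrho^\alpha\,\p\big(|X_*|>\varrho,\ X_*/|X_*|\in\cdot\,\big)\text{ converges weakly to a finite measure }\Lambda\neq0\text{ as }\varrho\to\infty.\tag{K}
\end{equation}
This is the conclusion of Kesten's theorem \cite{Kesten}. Suppose that $m(\alpha)=1$, that the moment and contraction assumptions of the next theorem hold, and that the maps $y\mapsto Ay+B$ have no common fixed point. For $d=1$, \eqref{eq:K} then holds if $\log|A|$, given $A\ne0$, is non-arithmetic \cite{Goldie}. For $d>1$ it holds for invertible, strongly irreducible and proximal matrices, under a further moment condition on $A^{-1}$ \cite[Theorem C]{GLP}.

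\begin{theorem}\label{thm:stable}
Let $\alpha\in(0,2)\setminus\{1\}$, and let $\E[\|A\|^q+|B|^q]<\infty$ for some $q>\alpha$. Assume that $A$ has no non-trivial invariant subspace, that $m(\alpha)=1$, that $m(\theta)<\theta/\alpha$ for some $\theta<\alpha$, and that \eqref{eq:K} holds. If $\alpha>1$, assume also that $\E B=0$ and that all eigenvalues of $\bA$ have real part smaller than $1/\alpha$. Then, for every first step, $n^{-1/\alpha}S_n$ converges in law to a strictly $\alpha$-stable vector which is supported by no affine hyperplane.
\end{theorem}

The condition $\E B=0$ amounts to centring the steps. For the RWES, the picture is read from the function $(1\vee m(\theta))/\theta$. Theorem \ref{thm:gauss} applies when this function is still decreasing beyond $2$. Theorem \ref{thm:stable} concerns the case where its minimum is at a corner $\alpha<2$ with $m(\alpha)=1$. When the minimum is at a smooth point, or at $2$, we obtain the exponent but not a limit law. A division into mean-dominated, Gaussian and frozen phases was found for scalar complex weights on trees by Derrida, Evans and Speer \cite{DES}. See \cite{IKM} for the corresponding fluctuations of additive martingales.

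The paper is organized as follows. Section \ref{sec:prelim} collects notation and two elementary lemmas. Section \ref{sec:single} studies one factor through a continuous time branching random walk. It follows the embedded branching process method of \cite{Big77}, with a random version of the connecting words of Feng \cite{Feng}. Section \ref{sec:flags} assembles the factors and proves Theorem \ref{thm:steps}. Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:rwes}, using the martingale approach that goes back to \cite{Bercu}. The limits in law are proved in Section \ref{sec:law}.

\section{Preliminaries}\label{sec:prelim}

Positive constants $c,C$ may change from line to line. Subquotients carry the Euclidean quotient norm, so that $|y|_M\le|y|$ and $\|g\|_M\le\|g\|$. We write
\[
\|X\|_{q,n}=\Big(\sum_{k\le n}|X_k|^q\Big)^{1/q},
\]
which is non-increasing in $q$. With $\F_n=\sigma(X_1,A_k,\U[k]:2\le k\le n)$, the model satisfies
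\begin{equation}\label{eq:cond}
\E[f(X_{n+1})\mid\F_n]=\frac1n\sum_{k\le n}\E f(Ay)\big|_{y=X_k}.
\end{equation}
The image of the walk in a quotient of $V$ is again a walk with matrix echoes.

Let $\A_+$ be the linear span of all non-empty products of elements of the support of $A$, and let $\A=\R\,\Id+\A_+$. Invariant subspaces are exactly the $\A$-submodules, and the first part of \eqref{eq:H} says that $\A x=V$. If $\ell$ is faithful, then $\sup\{|\ell gy|:g\in\A,\ \|g\|\le1\}$ is a norm in $y$. If $I$ is a factor, then $g\mapsto gz$ maps $\A$ onto $I$ for every $z\in I\setminus\{0\}$. By compactness of the unit sphere,
\begin{equation}\label{eq:onto}
\text{for all unit vectors }z,z'\in I\text{ there is }g\in\A\text{ with }gz=z'\text{ and }\|g\|\le C.
\end{equation}
Refining a flag cannot increase the maximum in \eqref{eq:gamma}. We may therefore use only flags whose successive quotients are factors. By the Jordan--H\"older theorem, these factors do not depend on the flag, up to order and isomorphism.

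\begin{lemma}\label{lem:m}
Let $I$ be a factor. Either $A=0$ a.s.\ on $I$, or $m_I$ is convex and bounded away from $0$ on $(0,q]$, with $m_I(0+)\le1$. In particular $\gamma_q>0$ under \eqref{eq:H}. If $q\ge1$, the eigenvalues of $\bA$ on $I$ have modulus at most $m_I(1)$.
\end{lemma}

\begin{proof}
If $Az=0$ a.s.\ for some $z\in I\setminus\{0\}$, then $\R z$ is invariant, so $I=\R z$. Otherwise compactness gives $\E|Az|_I^\theta\ge c|z|_I^\theta$ for all $z$, and hence $m_I(\theta)\ge c$. By H\"older's inequality $\log m_I$ is convex, so it is bounded below on $(0,q]$. Also $m_I(\theta)\le(\E\|A\|^q)^{\theta/q}$. Under \eqref{eq:H}, $A$ cannot vanish on every factor, so $\gamma_q>0$. The last claim follows from $\bA^j=\E[A_j\cdots A_1]$.
\end{proof}

The next lemma is our tool against cancellations.

\begin{lemma}\label{lem:connect}
Let $K_1,\dots,K_j$ be independent random matrices whose supports span the spaces $\A_1,\dots,\A_j$. There is $c>0$ such that every multilinear map $f:\A_1\times\cdots\times\A_j\to\R^{d'}$ satisfies
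\[
\p\big(|f(K_1,\dots,K_j)|\ge c\|f\|\big)\ge c .
\]
\end{lemma}

\begin{proof}
If $f\neq0$, then $f$ does not vanish on the product of the supports. So $\E[1\wedge|f(K_1,\dots,K_j)|]$ is a positive continuous function of $f$ on the unit sphere. It is therefore at least $2c$ there, for some $c>0$, and the claim follows.
\end{proof}

We shall also use Lenglart's inequality \cite{Lenglart}. Let $U$ be non-negative, integrable and adapted, and let $U'$ be non-decreasing, integrable and predictable, with $U_1'=U_1$ constant. If $U-U'$ is a supermartingale, then
\begin{equation}\label{eq:lenglart}
\E\sup_nU_n^s\le C_s\,\E(U'_\infty)^s,\qquad 0<s<1 .
\end{equation}

\section{The case of a single factor}\label{sec:single}

\subsection{A continuous time branching random walk}

We use the embedding of \cite{PdV}, with matrices in place of scalars. Start with one particle carrying the matrix $\Id$. Particles never die, and each gives birth at rate one. A child of a particle carrying $L$ carries $AL$, for an independent copy of $A$. Let $\Y_t$ be the set of particles alive at time $t$, let $L(v)$ be the matrix of $v$, and put
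\[
Z_t=\sum_{v\in\Y_t}L(v).
\]
Listed in order of birth, the vectors $L(v)x$ form the sequence $(X_n)$, and $Z_tx=S_{|\Y_t|}$. The Yule process $|\Y_t|$ is independent of that sequence. It is geometric with mean $e^t$, and $e^{-t}|\Y_t|$ converges a.s.\ to a standard exponential variable $\mathcal E$. Each particle alive at a given time starts an independent copy of the system. We count a particle among its own descendants.

The mean number of particles of generation $j$ in $\Y_t$ is $t^j/j!$. Hence, for every factor $I$,
\begin{equation}\label{eq:mto}
e^{m_I(\theta)t}\le\E\sum_{v\in\Y_t}\|L(v)\|_I^\theta=\sum_{j\ge0}\frac{t^j}{j!}\E\|A_j\cdots A_1\|_I^\theta\le e^{m_I(\theta)t+o(t)}.
\end{equation}
A \emph{connector} is the matrix $K=L(v)$ of a uniformly chosen $v\in\Y_1$. It is a product of a random number of copies of $A$, and every length has positive probability. Thus the support of $K$ spans $\A$. If $A$ is independent of $K$, the support of $KA$ spans $\A_+$.

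\subsection{Selecting particles}

Let $I$ be a factor with $m_I>0$. We say that $(\sigma,h)$ is a \emph{tangent pair} for $I$ if
\[
\sigma=m_I'(\theta),\qquad h=m_I(\theta)-\theta m_I'(\theta)
\]
at some point $\theta\in(0,q)$ where $m_I$ is differentiable. Here $\sigma$ is a speed and $h$ is the growth rate of the mean number of particles with that speed. By convexity, $h$ is non-increasing in $\theta$, and $h\le m_I(0+)\le1$.

\begin{lemma}\label{lem:block}
Let $(\sigma,h)$ be a tangent pair for $I$, and let $\eps>0$. For all large $T$ and all $z\in I\setminus\{0\}$,
\begin{equation}\label{eq:block}
\E\,\#\big\{v\in\Y_T:\ |L(v)z|_I\ge e^{(\sigma-\eps)T}|z|_I\big\}\ge e^{(h-\eps)T}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta>0$. For small $\delta'>0$, differentiability gives
\[
m_I(\theta\pm\delta')\mp\delta'(\sigma\pm\delta)<m_I(\theta).
\]
By \eqref{eq:mto} and Markov's inequality, the particles with $\|L(v)\|_I\notin[e^{(\sigma-\delta)t},e^{(\sigma+\delta)t}]$ contribute $o(e^{m_I(\theta)t})$ to $\E\sum_v\|L(v)\|_I^\theta$. So, for large $t$, the mean number of particles with $\|L(v)\|_I\ge e^{(\sigma-\delta)t}$ is at least $\frac12e^{(h-\theta\delta)t}$.

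Now consider the descendants at time $T=t+1$ of a uniform particle of $\Y_1$. Their matrices have the form $LK$, where the connector $K$ is independent of the family of matrices $L$. By \eqref{eq:onto}, the map $g\mapsto Lgz$ on $\A$ has norm at least $c\|L\|_I|z|_I$. Lemma \ref{lem:connect} gives $|LKz|_I\ge c\|L\|_I|z|_I$ with conditional probability at least $c$. It remains to take $\delta$ small and $T$ large.
\end{proof}

Fix such $\eps$ and $T$. Suppose that some particles have been \emph{selected}, and that each has a \emph{label} $z$ with $|z|_I>0$. The labels lie in $I$, or in a subquotient of which $I$ is a quotient. A \emph{round for $I$} is the following operation.

Wait a time $T$. For each selected particle, consider its descendants which satisfy the inequality inside \eqref{eq:block}, where $L(v)$ is the product accumulated during the round. Retain them independently, with a probability depending on $z$, chosen so that the mean number retained is exactly $e^{(h-\eps)T}$. The retained particles form the new selection, and $v$ receives the label $L(v)z$.

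Perform successive rounds, starting from one particle and using at most two tangent pairs. Let $\nu_j$ be the number of selected particles after $j$ rounds, and let $\mu_j=\E\nu_j$. Since the mean offspring does not depend on the label, $\nu_j/\mu_j$ is a martingale. The conditional variance of $\nu_{j+1}$ is at most $\nu_j\E|\Y_T|^2$. Therefore
\begin{equation}\label{eq:second}
\E\big[(\nu_k/\mu_k)^2\big]\le1+C\sum_{j<k}\frac1{\mu_j},
\end{equation}
with $C$ independent of $k$ and of the initial label.

\section{The link with invariant subspaces}\label{sec:flags}

\subsection{The upper bound}

The upper bound holds for every first step and does not use \eqref{eq:H}. We prove it in an integrated form, which will be needed to show that $W$ does not vanish.

\begin{proposition}\label{prop:upper}
Let $(V_i)$ and $q\ge\theta_1\ge\cdots\ge\theta_r>0$ be as in \eqref{eq:gamma}, and let $\beta>\max_im_{V_i/V_{i-1}}(\theta_i)/\theta_i$. For every $\vartheta\in(0,\theta_r)$,
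\[
\E\sup_n\big(n^{-\beta}\|X\|_{q,n}\big)^\vartheta<\infty .
\]
\end{proposition}

\begin{proof}
We use induction on $r$. It suffices to treat $q=\theta_1$, and we write $\theta$ for this number. Decompose $X_k=X_k'+X_k''$ along $V_1\oplus V_1^\perp$. Then $X''$ is the walk in $V/V_1$, and $X''=0$ if $r=1$. Moreover
\[
X'_{n+1}=A_{n+1}X'_{\U[n+1]}+D_{n+1}X''_{\U[n+1]},
\]
where $D_{n+1}$ is a block of $A_{n+1}$. Choose $\beta'<\beta$ which still exceeds the maximum in the statement. By induction,
\[
Y:=\sup_nn^{-\beta'}\|X''\|_{\theta,n}\quad\text{satisfies}\quad\E Y^\vartheta<\infty .
\]
Fix $\kappa$ with $m_{V_1}(\theta)<\kappa<\beta\theta$, and set
\[
H(y)=\sum_{j\ge0}\kappa^{-j}\,\E|A_j\cdots A_1y|^\theta,\qquad y\in V_1 .
\]
Then $|y|^\theta\le H(y)\le C|y|^\theta$ and $\E H(Ay)\le\kappa H(y)$. For every $\delta>0$ we also have $H(y+y')\le(1+\delta)H(y)+C_\delta H(y')$, because $|\cdot|^\theta$ has this property. Hence
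\[
\E H(Ay+Dy'')\le\beta\theta H(y)+C|y''|^\theta .
\]
By \eqref{eq:cond}, the sum $H_n=\sum_{k\le n}H(X_k')$ satisfies
\[
\E[H_{n+1}\mid\F_n]\le\Big(1+\frac{\beta\theta}n\Big)H_n+\frac Cn\|X''\|_{\theta,n}^\theta .
\]
Put $\pi_n=\prod_{j<n}(1+\beta\theta/j)$, which is of order $n^{\beta\theta}$. We apply \eqref{eq:lenglart} with $s=\vartheta/\theta$ to
\[
U_n=\frac{H_n}{\pi_n},\qquad U_n'=H_1+C\sum_{j<n}\frac{\|X''\|_{\theta,j}^\theta}{j\pi_{j+1}}\le C(1+Y^\theta).
\]
This gives $\E\sup_n(n^{-\beta}\|X'\|_{\theta,n})^\vartheta<\infty$, and the proposition follows.
\end{proof}

\subsection{Two factors suffice}

If no flag is admissible at a level $\beta$, the obstruction is carried by at most two factors. The next lemma finds them, together with a single element of $\A$ that leads from the first to the second. We use three standard facts on the Jacobson radical $\mathcal R$ of the finite-dimensional algebra $\A$ \cite{Lam}. It is nilpotent. For a finite-dimensional module $M$, the space $\mathcal RM$ is the intersection of the maximal submodules. A module annihilated by $\mathcal R$ is a direct sum of irreducible modules.

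\begin{lemma}\label{lem:pair}
Let $0<\beta<\gamma_q$. There are a subquotient $M$, an irreducible quotient $I$ of $M$, an irreducible submodule $J$ of $M$, and $g_0\in\A$, such that $m_I,m_J>0$ and the following hold.
\begin{enumerate}
\item[\textbf{i)}] The element $g_0$ is non-zero on $M$, maps $M$ into $J$, and vanishes on the kernel of $M\to I$.
\item[\textbf{ii)}] There are tangent pairs $(\sigma_1,h_1)$ for $I$ and $(\sigma_2,h_2)$ for $J$, with $h_1\ge h_2$, and $s\in(0,1]$, such that
\[
\bar h:=sh_1+(1-s)h_2>0,\qquad\bar\sigma:=s\sigma_1+(1-s)\sigma_2>\beta-\bar h/q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\beta'\in(\beta,\gamma_q)$. We first find objects satisfying i), and $\theta_0\in(0,q]$, such that at all points of differentiability
\begin{equation}\label{eq:theta0}
\begin{aligned}
m_I(\theta)\ge\beta'\theta\ \text{ and }\ h_I(\theta)>0&\qquad\text{for }0<\theta<\theta_0,\\
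m_J(\theta)\ge\beta'\theta\ \text{ and }\ h_J(\theta)\le0&\qquad\text{for }\theta_0<\theta<q .
\end{aligned}
\end{equation}
Here $h_I(\theta)=m_I(\theta)-\theta m_I'(\theta)$. For a factor $I$, the set $\{\theta\in(0,q):m_I(\theta)<\beta'\theta\}$ is either empty or an interval $(\theta_I^-,\theta_I^+)$.

\emph{Case 1: the set is empty for some $I$.} Take $M=J=I$ and $g_0=\Id$. By convexity and Lemma \ref{lem:m},
\[
h_I(\theta)\ge2m_I(\theta)-m_I(2\theta)\to m_I(0+)>0\qquad\text{as }\theta\to0 .
\]
So \eqref{eq:theta0} holds with $\theta_0=\sup\{\theta:h_I(\theta)>0\}$.

\emph{Case 2: all the sets are non-empty.} Build a flag greedily: let $V_i/V_{i-1}$ be an irreducible submodule of $V/V_{i-1}$ with the largest value of $\theta^+$. Denote its interval by $(\theta_i^-,\theta_i^+)$. Suppose that $\min_{j\le i}\theta_j^+>\theta_i^-$ for all $i$. For small $\delta$, the choice $\theta_i=\min_{j\le i}\theta_j^+-\delta$ in \eqref{eq:gamma} would then give $\gamma_q<\beta'$. Hence $\theta_j^+\le\theta_i^-$ for some $j\le i$. Put $I=V_i/V_{i-1}$. It is a factor of $V/V_{j-1}$, and by the greedy choice
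\begin{equation}\label{eq:order}
\theta_J^+\le\theta_I^-\quad\text{for every irreducible submodule }J\text{ of }V/V_{j-1}.
\end{equation}

Let $M_1$ be a submodule of $V/V_{j-1}$ of least dimension having a factor isomorphic to $I$. A maximal submodule of $M_1$ has no such factor. There cannot be two of them, since their sum would be $M_1$. So $M_1$ has a unique maximal submodule, which is $\mathcal RM_1$, and $M_1/\mathcal RM_1\cong I$.

Let $k\ge0$ be the largest integer with $\mathcal R^kM_1\ne0$, where $\mathcal R^0=\A$. Choose $g_0\in\mathcal R^k$ with $g_0M_1\neq0$. Then $g_0\mathcal RM_1=0$. The module $\mathcal R^kM_1$ is annihilated by $\mathcal R$. It can therefore be written as $J\oplus J'$, with $J$ irreducible and $g_0M_1\not\subset J'$. The submodule $J'$ is proper, so it lies in $\mathcal RM_1$. Thus $M=M_1/J'$ satisfies i).

Take $\theta_0=\theta_J^+$, which lies in $(0,q)$ by \eqref{eq:order}. The inequalities for $m_I$ and $m_J$ in \eqref{eq:theta0} are immediate. If $\theta<\theta_0$, choose $\theta'>\theta$ with $m_I(\theta')<\beta'\theta'$. Since $m_I$ lies above its tangent at $\theta$,
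\[
m_I'(\theta)+\frac{h_I(\theta)}{\theta'}<\beta'\le m_I'(\theta)+\frac{h_I(\theta)}{\theta}.
\]
Hence $h_I(\theta)>0$. The same argument with $\theta'<\theta$ gives $h_J(\theta)<0$ for $\theta>\theta_0$.

\emph{Choice of the tangent pairs.} In both cases $m_I,m_J>0$. If $\theta_0=q$, we are in Case 1. Take $s=1$, and take both pairs at a point $\theta_1$ close to $q$. Since $0<h_1\le1$,
\[
\sigma_1+h_1/q\ge\beta'-(1/\theta_1-1/q)>\beta .
\]
If $\theta_0<q$, take the pairs at points $\theta_1<\theta_0<\theta_2$ close to $\theta_0$. Let $s_0\in[0,1)$ solve $s_0h_1+(1-s_0)h_2=0$. As $\sigma_i\ge\beta'-h_i/\theta_i$,
\[
s_0\sigma_1+(1-s_0)\sigma_2\ge\beta'-s_0h_1(1/\theta_1-1/\theta_2)>\beta .
\]
Any $s$ slightly larger than $s_0$ satisfies ii).
\end{proof}

\subsection{The lower bound and the proof of Theorem \ref{thm:steps}}

\begin{proposition}\label{prop:lower}
Assume that $\A x=V$, that $\ell$ is faithful and that $0<\beta<\gamma_q$. Then
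\[
\sum_{k\le n}1\wedge\frac{|\ell X_k|^q}{n^{q\beta}}\longrightarrow\infty\qquad\text{a.s.}
\]
\end{proposition}

Theorem \ref{thm:steps} follows at once from Propositions \ref{prop:upper} and \ref{prop:lower}.

\begin{proof}
Take the objects of Lemma \ref{lem:pair}, and write $M=F/F'$. Fix $\eps\in(0,\bar h)$ and $\beta'$ with
\[
\beta<\beta'<\bar\sigma-\eps+(\bar h-\eps)/q .
\]
Fix $T$ so large that Lemma \ref{lem:block} holds for both tangent pairs.

Since $m_I>0$, the space $\A_+$ does not annihilate $I$. As $\A x=V$, there is $y\in F\cap\A_+x$ with $|y|_I>0$. By Lemma \ref{lem:pair} i), $g_0$ induces a non-zero linear map from $I$ to $J$. Fix $z_0\in I$ with $|g_0z_0|_J=1$. Given $z\in M$ with $|z|_I>0$, let $g\in\A$ be the element of least Hilbert--Schmidt norm which sends the image of $z$ in $I$ to $|z|_Iz_0$. By \eqref{eq:onto}, the element $b(z)=g_0g$ satisfies
\[
\|b(z)\|\le C,\qquad b(z)z\in J,\qquad |b(z)z|_J=|z|_I .
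\]

To \emph{connect} means to wait one unit of time, and then to replace each selected particle by a uniformly chosen one of its descendants. For a large integer $k$, select the root and do the following:
\begin{enumerate}
\item connect, and give the selected particle the label $y$, viewed in $M$;
\item perform $\lceil sk\rceil$ rounds for $I$;
\item connect, and change each label $z$ into $b(z)z$;
\item perform $k-\lceil sk\rceil$ rounds for $J$;
\item connect.
\end{enumerate}
This takes a time $t_k=kT+3$. Since $h_1\ge h_2$, we have $\mu_j\ge e^{(\bar h-\eps)jT}$ for all $j\le k$. By \eqref{eq:second} and the Paley--Zygmund inequality,
\begin{equation}\label{eq:many}
\p\Big(\nu_k\ge\tfrac12e^{(\bar h-\eps)kT}\Big)\ge c .
\end{equation}

The labels are not the true steps, and we now compare the two. A particle $v$ of the final selection has $L(v)=K_3L_2K_2L_1K_1$. Here $L_1$ and $L_2$ are the products accumulated in stages 2 and 4, and the $K_i$ are connectors. Its label is the image in $M$ of $L_2bL_1y$, where $b$ is the element used in stage 3. By construction,
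\[
|L_2bL_1y|\ge c\,e^{(\bar\sigma-\eps)kT}.
\]
Let $\mathcal G$ be generated by all the rounds. The rounds use only the labels and fresh parts of the tree, and never the connectors. So, given $\mathcal G$, the three connectors of each final particle are independent and have their original law.

Let $A$ be one more independent copy of the echo, and consider the trilinear map
\[
f(g_1,g_2,g_3)=\ell\,g_3L_2\,g_2L_1\,g_1x\qquad\text{on }\A_+\times\A\times\A .
\]
Take $g_1$ with $g_1x=y$, take $g_2=b$, and use that $\ell$ is faithful. This gives $\|f\|\ge c|L_2bL_1y|$. By Lemma \ref{lem:connect}, applied to $(K_1A,K_2,K_3)$, each final particle satisfies
\[
|\ell L(v)Ax|\ge c\,e^{(\bar\sigma-\eps)kT}
\]
with conditional probability at least $c$. The proportion of such particles lies in $[0,1]$ and has conditional mean at least $c$. It therefore exceeds $c/2$ with conditional probability at least $c/2$. With \eqref{eq:many}, we get for all large $k$
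\begin{equation}\label{eq:success}
\p\Big(\sum_{v\in\Y_{t_k}}|\ell L(v)Ax|^q\ge e^{q\beta't_k}\Big)\ge c .
\end{equation}

Finally, fix $\delta>0$ with $(1+\delta)\beta<\beta'$. The children of the root are born according to a Poisson process, and start independent systems from vectors distributed as $Ax$. Call a child \emph{successful} if its system realizes the event in \eqref{eq:success}. The number of successful children born before time $\delta t_k$ is Poisson with mean at least $c\delta t_k$. By the Borel--Cantelli lemma, this number tends to infinity a.s. All the particles involved are alive at time $(1+\delta)t_k$.

Given $n$, take the largest $k$ with $|\Y_{(1+\delta)t_k}|\le n$. Then $\log n\sim(1+\delta)t_k$, so $n^\beta\le e^{\beta't_k}$ for large $n$. Each successful child contributes at least $1$ to the sum in the statement.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

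\subsection{A martingale and a linear recursion}

Let $q\in(1,2]$. Define $\Delta_{n+1}=X_{n+1}-\bA S_n/n$ and $N_n=\sum_{k=2}^n\Delta_k$. By \eqref{eq:cond}, $N$ is a martingale and
\begin{equation}\label{eq:incr}
\E\big[|\Delta_{n+1}|^q\mid\F_n\big]\le\frac Cn\|X\|_{q,n}^q .
\end{equation}
Proposition \ref{prop:upper} and Chow's strong law for martingales \cite[Theorem 2.18]{HH} give
\begin{equation}\label{eq:Nas}
|N_n|=O(n^\beta)\quad\text{a.s., for every }\beta>\gamma_q .
\end{equation}
Davis's inequality bounds $\E|N_n|$ by $C\,\E(\sum_{k\le n}|\Delta_k|^q)^{1/q}$. Using \eqref{eq:lenglart} with $s=1/q$, and then \eqref{eq:incr}, we get for every $\beta>0$
\begin{equation}\label{eq:NL1}
\E|N_n|\le Cn^\beta\,\E\sup_kk^{-\beta}\|X\|_{q,k}.
\end{equation}

The process $T_n=S_n-N_n$ solves the recursion
\[
T_1=x,\qquad T_{n+1}=(\Id+\bA/n)T_n+\bA N_n/n .
\]
Split $V=E^+\oplus E^-$ according to whether the real parts of the eigenvalues of $\bA$ exceed $\gamma_q$ or not. Let $P^\pm$ be the projections. For $k\le n$ put $\Phi_{n,k}=\prod_{j=k}^{n-1}(\Id+\bA/j)$. On $E^+$ this equals $G_nG_k^{-1}$, where $G_n=\Gamma(n+\bA)/\Gamma(n)$. We use this expression to define $\Phi_{n,k}P^+$ for $k>n$ too.

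Let $\beta^-$ be larger than all the real parts on $E^-$, and let $\beta^+$ be smaller than all those on $E^+$. Since $\Id+\bA/j=e^{\bA/j}+O(j^{-2})$,
\begin{equation}\label{eq:Phi}
\|\Phi_{n,k}P^-\|\le C(n/k)^{\beta^-}\ \ (k\le n),\qquad\|\Phi_{n,k}P^+\|\le C(n/k)^{\beta^+}\ \ (k\ge n).
\end{equation}
By \eqref{eq:Nas}, the series
\begin{equation}\label{eq:W}
W=G_1^{-1}P^+x+\sum_{k\ge1}G_{k+1}^{-1}P^+\bA N_k/k
\end{equation}
converges a.s. Solve the recursion forwards on $E^-$ and backwards on $E^+$. For $R_n=S_n-G_nW$ this gives
\begin{equation}\label{eq:R}
R_n=N_n+\Phi_{n,1}P^-x+\sum_{k<n}\Phi_{n,k+1}P^-\frac{\bA N_k}k-\sum_{k\ge n}\Phi_{n,k+1}P^+\frac{\bA N_k}k .
\end{equation}
Taking $\gamma_q<\beta^-<\beta<\beta^+$, we obtain $|R_n|=O(n^\beta)$ a.s.

None of this uses \eqref{eq:H}. The construction is linear in the first step, so the walk started from any $y\in V$ has the limit $\mathbf Wy$, for a single random matrix $\mathbf W$.

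\subsection{Proof of Theorem \ref{thm:main} i)}

It remains to locate $W$. Choose $\beta>\gamma_q$ smaller than all the real parts on $E^+$. Take it also smaller than the left side of \eqref{eq:tame} for every factor which violates \eqref{eq:tame}. Take a flag with irreducible quotients, and parameters $\theta_i$, for which the maximum in \eqref{eq:gamma} is below $\beta$. By continuity we may assume that no $\theta_i$ equals $1$. Let $s$ be the last index with $\theta_s>1$, or $s=0$ if there is none.

We claim that $E^\star=E^+\cap V_s$. By the choice of $\beta$, the factors of $V_s$ satisfy \eqref{eq:tame}, so $V_s\subset V^\star$. A factor $I$ of $V^\star/V_s$ has $m_I(\theta)<\beta\theta$ for some $\theta<1$ and for some $\theta\ge1$. By convexity $m_I(1)<\beta$. By Lemma \ref{lem:m}, $\bA$ then has no eigenvalue on $I$ with real part larger than $\gamma_q$. This proves the claim.

Apply Proposition \ref{prop:upper} in $V/V_s$, with $1$ in place of $q$. For any first step $y$, the image of $S_n$ in $V/V_s$ is $O(n^\beta)$, and hence so is the image of $G_n\mathbf Wy$. Since $\|G_n^{-1}\|=o(n^{-\beta})$, we conclude that
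\[
\mathbf Wy\in E^\star\quad\text{a.s., for every }y\in V.
\]
Next apply Proposition \ref{prop:upper} in $V_s$, with $\vartheta=1$. By \eqref{eq:NL1}, the series \eqref{eq:W} converges in $L^1$ when the first step is in $V_s$. Its terms are centred, so
\begin{equation}\label{eq:meanW}
\E\,\mathbf Wy=G_1^{-1}y\qquad\text{for }y\in E^\star .
\end{equation}

Let $F\subsetneq E^\star$ be $\bA$-invariant. There is a non-zero complex linear form $u$ on $E^\star$ which vanishes on $F$ and satisfies $u\bA=\lambda u$, with $\re\lambda>0$. It suffices to show that $uW\neq0$ a.s. In continuous time, $e^{-t\bA}P^+Z_t\to\mathcal E^{\bA}\mathbf W$ a.s. Put $w(y)=\mathcal E^\lambda u\mathbf Wy$. Splitting the system at the first birth time $\tau$ gives
\begin{equation}\label{eq:fixed}
w(y)=e^{-\lambda\tau}\big(w'(y)+w''(Ay)\big).
\end{equation}
Here $w',w''$ are copies of $w$, the time $\tau$ is standard exponential, and $\tau,A,w',w''$ are independent.

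Because of the factor $e^{-\lambda\tau}$, the variable $w(y)$ has no atom other than $0$. Hence
\[
\p(w(y)=0)=\p(w(y)=0)\,\p(w''(Ay)=0).
\]
Suppose that $\p(w(y)=0)>0$. Then $w''(Ay)=0$ a.s. So $w(y)$ has the same law as $e^{-\lambda\tau}w'(y)$, which forces $w(y)=0$ a.s.

Thus the subspace $\{y:w(y)=0\text{ a.s.}\}$ is invariant, and it contains every $y$ with $\p(w(y)=0)>0$. By \eqref{eq:meanW} it is not all of $V$. By \eqref{eq:H} it does not contain $x$. Therefore $uW\ne0$ a.s. \qed

\subsection{Proof of Theorem \ref{thm:main} ii)}

Suppose first that $\ell$ does not vanish on $E^\star$. Let $\lambda$ be an eigenvalue as in the statement with $\re\lambda=\gamma(\ell)$. The vectors of $E^\star$ whose $\lambda$-component is annihilated by all the maps $\ell\bA^j$ form a proper $\bA$-invariant subspace, and $W$ avoids it a.s. Hence
\[
\ell S_n=n^{\gamma(\ell)}(\log n)^j\big(f(\log n)+o(1)\big)
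\]
for some $j\ge0$ and some non-zero trigonometric polynomial $f$. There are $c,C>0$ such that $|f|$ exceeds $c$ somewhere in every interval of length $C$. The claim follows.

Suppose now that $\ell$ vanishes on $E^\star$, and write $\gamma=\gamma_2$. By part i), $|\ell S_n|+|\ell\bA S_n|\le n^{\gamma+o(1)}$ a.s. This gives the upper bounds. For the lower bounds, fix $\beta$ with $0\vee(\gamma-\frac12)<\beta<\gamma$. Put $\varrho=n^\beta$ and $n'=\lfloor n/2\rfloor$. We shall prove that
\begin{equation}\label{eq:anti}
\p\big(|\ell S_n|\le\varrho\mid\F_{n'}\big)\longrightarrow0\qquad\text{a.s.}
\end{equation}
This gives the convergence in probability. By the strong law for bounded martingale differences, it also shows that the integers $j$ with $|\ell S_{2^j}|\le2^{j\beta}$ have density zero a.s. That implies the almost sure bound on the maximum.

As in \cite{PQ}, we isolate steps which are never recalled and apply a concentration inequality. Call $j\in(n',n]$ \emph{free} if $\U[j]\le n'$ and $\U[i]\neq j$ for all $i\le n$. By the law of large numbers, $(\log2+o(1))n'$ indices $j\in(n',n]$ have $\U[j]\le n'$. Only the remaining $(1-\log2+o(1))n'$ can recall a step made after time $n'$. So there are at least $n/6$ free indices with probability tending to one. Their set is independent of $\F_{n'}$.

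Condition on $\F_{n'}$, on the set of free indices, and on $(\U[j],A_j)$ for the other indices. The other steps are then determined. The images under $\ell$ of the free steps are i.i.d., with the law of
\[
\chi=\ell AX_U,\qquad U\text{ uniform on }\{1,\dots,n'\}.
\]
Until the end of the proof, expectations are conditional on $\F_{n'}$.

Esseen's inequality \cite{Esseen} states that a sum of $k$ independent copies of a real variable $\chi$ lies in a given interval of length $2\varrho$ with probability at most
\[
C\big(k\,\E[1\wedge|\chi-\chi'|^2/\varrho^2]\big)^{-1/2},
\]
where $\chi'$ is an independent copy of $\chi$. We apply it to a suitable coordinate. Then \eqref{eq:anti} follows once we show that
\[
D_n:=n\,\E\big[1\wedge|\chi-\chi'|^2/\varrho^2\big]\to\infty\qquad\text{a.s.}
\]

We first prove the same for $D_n'=n\,\E[1\wedge|\chi|^2/\varrho^2]$. Let $\ell'$ be the orthogonal projection with kernel $\{y:\ell Ay=0\text{ a.s.}\}$. By Lemma \ref{lem:connect},
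\[
\E[1\wedge|\ell Ay|^2]\ge c\,(1\wedge|\ell'y|^2).
\]
Since $\ell$ is faithful, the largest invariant subspace in $\ker\ell'$ is $F_0=\{y:Ay=0\text{ a.s.}\}$. The echo vanishes on $F_0$, so passing to $V/F_0$ does not decrease $\gamma_2$. Proposition \ref{prop:lower}, applied to $\ell'$ on $V/F_0$, gives $D_n'\to\infty$ a.s.

Next we compare $D_n$ with $D_n'$. Almost surely,
\[
|\E\chi|\le n^{\gamma-1+o(1)}=o(\varrho/\sqrt n),\qquad\E|\chi|^2\le n^{2\gamma-1+o(1)}=o(\varrho^2).
\]
By Markov's inequality, some value $a$ of $\chi'$ satisfies both $|a|^2\le3\E|\chi|^2$ and $n\,\E[1\wedge|\chi-a|^2/\varrho^2]\le3D_n$. Split according to whether $|\chi-a|\le\varrho$, and use the Cauchy--Schwarz inequality. For large $n$ this gives
\[
|\E\chi-a|\le\sqrt{3D_n/n}\,\Big(\varrho+\big(\E|\chi-a|^2\big)^{1/2}\Big)\le C\varrho\sqrt{D_n/n}.
\]
Hence $n|a|^2/\varrho^2\le CD_n+o(1)$, and
\[
D_n'\le6D_n+2n|a|^2/\varrho^2\le CD_n+o(1).
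\]
So $D_n\to\infty$ a.s., and the proof is complete. \qed

\subsection{Proof of Corollary \ref{cor:rwes}}

Since the degenerate case is excluded, the first axis is the only invariant line of the matrix \eqref{eq:rwes}. Hence \eqref{eq:H} holds, and the form $\ell(y_1,y_2)=y_1-cy_2$ is faithful. Formula \eqref{eq:gamma} reads
\[
\gamma_2=\inf_{0<\theta_2\le\theta_1\le2}\max\Big(\frac{m(\theta_1)}{\theta_1},\frac1{\theta_2}\Big)=\gamma .
\]
The matrix $\bA$ has the eigenvectors $(c,1)$ and $(1,0)$, with eigenvalues $1$ and $\lambda$. The form $\ell$ annihilates the first of them. By Theorem \ref{thm:main}, the conclusion of i) holds if $(1,0)\in E^\star$, and that of ii) holds otherwise.

Now $(1,0)\in E^\star$ means that $\inf_{[1,2]}m(\theta)/\theta\le\gamma<\lambda$. The sets
\[
\{\theta\in(0,2]:1\vee m(\theta)<\lambda\theta\}\subset\{\theta\in(0,2]:m(\theta)<\lambda\theta\}
\]
are intervals by convexity. Neither contains $1$, because $m(1)\ge\lambda$. So $(1,0)\in E^\star$ exactly when the first set is non-empty and lies to the right of $1$. \qed

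\section{Distributional limits}\label{sec:law}

\subsection{Proof of Theorem \ref{thm:gauss}}

By Theorem \ref{thm:steps} and H\"older's inequality, we may assume that $q\le4$. Write $\kappa=2\gamma_2$. We use $\preceq$ for the order given by positive semidefinite matrices.

\emph{The sum of squares.} The process $Q_n=\sum_{k\le n}X_kX_k^\top$ is itself a walk with matrix echoes, in the space of symmetric matrices. Its echo is $y\mapsto AyA^\top$, with mean $\K y=\E[AyA^\top]$. Restrict it to the smallest invariant subspace containing $xx^\top$. By Theorem \ref{thm:steps}, $\tr Q_n=n^{\kappa+o(1)}$, so this walk satisfies \eqref{eq:H}. By the same theorem, its exponent \eqref{eq:gamma} of order $q/2$ equals $2\gamma_q<\kappa$.

Apply Theorem \ref{thm:main} i) to $Q$, with $q/2$ in place of $q$. The largest real part of an eigenvalue of $\K$ on the corresponding space $E^\star$ must be $\kappa$. Let $r+1$ be the largest size of a Jordan block there with this real part. The limit vector avoids proper $\K$-invariant subspaces, so
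\[
\frac{Q_n}{b_n^2}=f(\log n)+o(1),\qquad f(t)=\sum_\omega e^{i\omega t}\,\Xi_\omega,\qquad\K\Xi_\omega=(\kappa+i\omega)\Xi_\omega,
\]
where the sum is finite and $f\not\equiv0$ a.s.

The map $\K$ preserves positive semidefinite matrices. By almost periodicity, $\K^jf(t)\succeq0$ for all $j$ and $t$. The coefficients of a non-negative trigonometric polynomial are bounded by its mean. Hence, for $z\in\R^d$,
\[
|\kappa+i\omega|^j\,|z^\top\Xi_\omega z|\le\kappa^j\,z^\top\Xi_0z .
\]
Letting $j\to\infty$ gives $\Xi_\omega=0$ for $\omega\ne0$. Thus $Q_n/b_n^2\to\Xi:=\Xi_0\neq0$ a.s., and $\K\Xi=\kappa\Xi$.

\emph{The mean.} By the Cauchy--Schwarz inequality, $S_nS_n^\top\preceq nQ_n$. So $S_n/(\sqrt n\,b_n)$ is bounded. By Theorem \ref{thm:main} i), it equals $g(\log n)+o(1)$, where
\[
g(t)=\sum_\omega e^{i\omega t}v_\omega,\qquad\bA v_\omega=\Big(\frac{\kappa+1}2+i\omega\Big)v_\omega ,
\]
and the sum is finite and possibly empty. We have $g(t)g(t)^\top\preceq\Xi$. Jensen's inequality gives $\bA y\bA^\top\preceq\K y$ for $y\succeq0$. Therefore $|\bA^jg(t)|^2\le\kappa^j\tr\Xi$ for all $j$ and $t$. So $v_\omega\ne0$ implies $|(\kappa+1)/2+i\omega|^2\le\kappa$, which forces $\kappa=1$ and $\omega=0$. Hence $S_n/(\sqrt n\,b_n)\to v$ a.s., where $\bA v=v$, and $v=0$ unless $\kappa=1$.

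\emph{The martingale.} By \eqref{eq:cond} and the two previous steps,
\begin{equation}\label{eq:bracket}
\E[\Delta_{n+1}\Delta_{n+1}^\top\mid\F_n]=\frac{\K Q_n}n-\frac{\bA S_nS_n^\top\bA^\top}{n^2}=\frac{\kappa b_n^2}n\big(\Sigma+o(1)\big)\qquad\text{a.s.}
\end{equation}
Thus $\langle N\rangle_{\lfloor nt\rfloor}/b_n^2\to t^\kappa\Sigma$ a.s. The bound \eqref{eq:incr} also holds for $q>2$. It gives
\[
\sum_{k\le n}\E[|\Delta_k|^q\mid\F_{k-1}]\le n^{q\gamma_q+o(1)}=o(b_n^q)\qquad\text{a.s.},
\]
which implies the conditional Lindeberg condition. The martingale central limit theorem with a random limiting variance \cite[Corollary 3.1]{HH} now shows that the finite-dimensional laws of $N_{\lfloor nt\rfloor}/b_n$ converge to those of $\mathcal N$. The brackets converge to a continuous limit, which gives tightness \cite[Theorem VI.4.13]{JS}.

\emph{Proof of i).} We may now take $\beta^-<\gamma_2<\beta^+$ in \eqref{eq:Phi}. The events
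\[
\Omega_K=\{\tr\langle N\rangle_k\le Kb_k^2\text{ for all }k\ge2\}
\]
have probability tending to one as $K\to\infty$. Stop $N$ just before this bound first fails. This shows that $\E[|N_k|;\Omega_K]\le\sqrt K\,b_k$.

Consider \eqref{eq:R} at time $\lfloor nt\rfloor$, with $t$ in a compact subset of $(0,\infty)$. By \eqref{eq:Phi}, the term containing $x$ is $o(b_n)$. The supremum over $t$ of the terms with $k\notin[\delta n,n/\delta]$ has mean at most $C\sqrt K\,\delta^cb_n$ on $\Omega_K$. On the remaining range, $\Phi_{\lfloor nt\rfloor,\lfloor ns\rfloor}\to(t/s)^{\bA}$ uniformly. Let $n\to\infty$, then $\delta\to0$, then $K\to\infty$. We find that $R_{\lfloor nt\rfloor}/b_n$ converges in law to
\[
\mathcal N_t+\int_0^t(t/s)^{\bA}P^-\bA\,\mathcal N_s\frac{ds}s-\int_t^\infty(t/s)^{\bA}P^+\bA\,\mathcal N_s\frac{ds}s .
\]
Integration by parts gives the process in the statement.

\emph{Proof of ii).} Let $g_n=\Gamma(n+\gamma_2)/\Gamma(n)$. Then $uS_n/g_n$ is a martingale with increments $u\Delta_n/g_n$. By \eqref{eq:bracket}, its bracket is
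\[
\frac{\kappa}{r+1}\big(u\Sigma u^\top+o(1)\big)(\log n)^{r+1}.
\]
The conditional $q$-th moments of its increments are a.s.\ summable. So \cite[Corollary 3.1]{HH} applies again. \qed

\begin{remark}\label{rem:diffusive}
Consider the RWES of Corollary \ref{cor:rwes}, with moments of some order above $2$, with $p\E\xi^2<1$ and with $\lambda<1/2$. Then $\gamma_q<\gamma_2=1/2$ for $q$ slightly above $2$. Since $\E\tr Q_n=O(n)$, Fatou's lemma gives $r=0$. The equation $\K\Xi=\Xi$ identifies $\Xi$ with the second moment matrix of $(X_*,1)$, and $v=(c,1)$. Hence
\[
\frac{S_{\lfloor nt\rfloor}-cnt}{\sqrt n}\Longrightarrow\sqrt{\operatorname{Var}X_*}\int_0^t(t/s)^\lambda\,d\mathcal B_s .
\]
For $\xi\equiv1$ this is the limit found in \cite{NRBM}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:stable}}

In this subsection $S_n$ is the affine walk. We write $\mathbf S_ny$ for the linear walk \eqref{eq:model} started from $y$. The matrices $L(v)$ and $Z_t$ also refer to the linear part. Two affine walks started from $y$ and $y'$ differ by $\mathbf S_n(y-y')$.

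\emph{Step 1: the first step is forgotten.} By convexity, $m(\theta)<\theta/\alpha$ for all $\theta<\alpha$ close enough to $\alpha$. We claim that there are $\beta\in(0,1/\alpha)$ and $\vartheta\in(\alpha/2,1]$ such that
\begin{equation}\label{eq:linear}
\E\|\mathbf S_n\|^\vartheta\le Cn^{\beta\vartheta},\qquad\text{and hence}\qquad\E\|Z_t\|^\vartheta\le Ce^{\beta\vartheta t}.
\end{equation}
If $\alpha<1$, this follows from Proposition \ref{prop:upper} with $\alpha/2<\vartheta<\theta<\alpha$. If $\alpha>1$, take $\vartheta=1<\theta<\alpha$. Then use Proposition \ref{prop:upper}, \eqref{eq:NL1}, and the forward solution \eqref{eq:R} with $P^-=\Id$ and $\beta^-<\beta$.

By \eqref{eq:linear}, we may start the walk from $X_*$. Every step then has the law of $X_*$, which is centred if $\alpha>1$.

\emph{Step 2: a perturbed logistic equation.} Fix a unit vector $z$, and let $\eps>0$. Write $\phi_t(y)=\E\exp(i\eps z\cdot S_{|\Y_t|})$ for the walk started from $y$, and put $\bar\phi_t=\E\phi_t(X_*)$. Conditioning on the first birth gives
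\[
\partial_t\phi_t(y)=\phi_t(y)\big(\E\phi_t(Ay+B)-1\big).
\]
By stationarity,
\[
\partial_t\bar\phi_t=\bar\phi_t^2-\bar\phi_t+c_t,\qquad c_t=\E\big[(\phi_t(X_*)-\bar\phi_t)(\phi_t(AX_*+B)-\bar\phi_t)\big].
\]
By \eqref{eq:linear}, $|\phi_t(y)-\phi_t(0)|\le C(1\wedge\eps|y|e^{\beta t})^\vartheta$. Since $2\vartheta>\alpha$, hypothesis \eqref{eq:K} gives
\[
|c_t|\le\E|\phi_t(X_*)-\phi_t(0)|^2\le C\eps^\alpha e^{(1-\delta)t},\qquad\delta=1-\alpha\beta>0 .
\]
Let $(\chi_t)_{t\ge t_0}$ solve $\partial_t\chi=\chi^2-\chi$, with $\chi_{t_0}=\bar\phi_{t_0}$. This is the generating function of a Yule process. So $|\chi_t|\le1$, and for small $\eps$
\[
1/\chi_t-1=e^{t-t_0}(1/\bar\phi_{t_0}-1).
\]
The difference $\bar\phi-\chi$ solves a linear equation with source $c_t$ and coefficient $\bar\phi+\chi-1$. This coefficient has real part at most $1$. Therefore
\begin{equation}\label{eq:gronwall}
|\bar\phi_t-\chi_t|\le\int_{t_0}^te^{t-s}|c_s|\,ds\le C\eps^\alpha e^te^{-\delta t_0}.
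\end{equation}

For fixed $t$, the variable $S_{|\Y_t|}$ is the sum of $Z_tX_*$ and a vector with a finite $q$-th moment. The matrix $Z_t$ is independent of $X_*$ and has a finite $q$-th moment. By \eqref{eq:K} and Breiman's lemma \cite[Proposition A.1]{BDM}, both tails of $z\cdot S_{|\Y_t|}$, multiplied by $\varrho^\alpha$, converge as the level $\varrho$ tends to infinity. The sum of the two limits is $\int\E|z\cdot Z_ty|^\alpha\Lambda(dy)$. Recall that $\alpha\ne1$, and that the variable is centred if $\alpha>1$. The usual expansion of a characteristic function then gives
\begin{equation}\label{eq:psi}
\eps^{-\alpha}(1-\bar\phi_t)\xrightarrow[\eps\to0]{}\psi_t(z),\qquad\re\psi_t(z)=c_\alpha\int\E|z\cdot Z_ty|^\alpha\,\Lambda(dy),
\end{equation}
with $c_\alpha>0$.

Divide \eqref{eq:gronwall} by $\eps^\alpha e^t$ and let $\eps\to0$. We see that $e^{-t}\psi_t(z)$ converges to a limit $\psi(z)$, with
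\begin{equation}\label{eq:rate}
|e^{-t}\psi_t(z)-\psi(z)|\le Ce^{-\delta t}
\end{equation}
uniformly in $z$. In particular $\psi$ is bounded on the unit sphere. Next let $\eps\to0$ in \eqref{eq:gronwall} with $\eps^\alpha e^t=s$ fixed, and then let $t_0\to\infty$. This gives
\begin{equation}\label{eq:linnik}
\bar\phi_t\longrightarrow\frac1{1+s\psi(z)} .
\end{equation}

\emph{Step 3: back to discrete time.} Put $f_\eps(u)=\E\exp(i\eps z\cdot S_{\lceil u\eps^{-\alpha}\rceil})$, with $S_0=0$. These functions are asymptotically equicontinuous as $\eps\to0$. Indeed, if $\alpha<1$, then \eqref{eq:K} gives
\[
\E\big[1\wedge\eps|S_{n+k}-S_n|\big]\le k\,\E[1\wedge\eps|X_*|]\le Ck\eps^\alpha .
\]
If $\alpha>1$, truncate the steps at level $k^{1/\alpha}$. Using the second moment of the small part and the first moment of the large part, we get $\E|N_{n+k}-N_n|\le Ck^{1/\alpha}$. Then \eqref{eq:R}, with $P^-=\Id$, gives $\E|S_n|\le Cn^{1/\alpha}$. Since $X_{n+1}=\Delta_{n+1}+\bA S_n/n$, it follows that $\E|S_{n+k}-S_n|\le Ck^{1/\alpha}$.

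Let $f$ be a subsequential limit of $f_\eps$. We have $\bar\phi_t=\E f_\eps(\eps^\alpha|\Y_t|)$, and $\eps^\alpha|\Y_t|\to s\mathcal E$ when $\eps^\alpha e^t=s$. By \eqref{eq:linnik}, $\E f(s\mathcal E)=1/(1+s\psi(z))$ for all $s>0$. Uniqueness of Laplace transforms gives $f(u)=e^{-u\psi(z)}$. Consequently
\[
\E\exp\big(ia\,z\cdot n^{-1/\alpha}S_n\big)\longrightarrow\exp\big(-a^\alpha\psi(z)\big)\qquad\text{for }a>0 .
\]
The limit is continuous at the origin and is the characteristic function of a strictly $\alpha$-stable law.

\emph{Step 4: non-degeneracy.} Suppose that $\re\psi(z)=0$. By \eqref{eq:rate}, $\re\psi_t(z)=O(e^{(1-\delta)t})$. We derive a contradiction.

For $w\neq0$, the variable $z\cdot Z_1w$ is not a.s.\ constant. Otherwise $z\cdot\mathbf S_nw$ would not depend on $n$, and $z$ would be orthogonal to $\A_+w=\R^d$. By symmetrization and compactness,
\[
\E|z\cdot Z_1w+a|^\alpha\ge c|w|^\alpha\qquad\text{for all }w\in\R^d,\ a\in\R .
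\]
Now $Z_{t+1}y=\sum_{v\in\Y_t}Z_1^{(v)}L(v)y$, where the $Z_1^{(v)}$ are independent copies of $Z_1$. Condition on everything except the copy attached to the largest $|L(v)y|$. This gives
\begin{equation}\label{eq:max}
\E|z\cdot Z_{t+1}y|^\alpha\ge c\,\E\max_{v\in\Y_t}|L(v)y|^\alpha .
\end{equation}

Take a tangent pair $(\sigma,h)$ for $\R^d$ at a point $\theta$ slightly below $\alpha$. Then $h<0$, because $m(\theta')/\theta'<m(\theta)/\theta$ for some $\theta'<\theta$. Moreover,
\[
h+\alpha\sigma=m(\theta)+(\alpha-\theta)m'(\theta)\longrightarrow1\qquad\text{as }\theta\uparrow\alpha .
\]
Perform $k$ rounds for this pair, with a small parameter $\eps'$, starting from a unit label $y$. Here $\mu_j=e^{(h-\eps')jT}$ decreases geometrically. So \eqref{eq:second} gives $\E\nu_k^2\le C\mu_k$, and hence $\p(\nu_k\ge1)\ge c\mu_k$. Therefore, uniformly in $y$,
\[
\E\max_{v\in\Y_{kT}}|L(v)y|^\alpha\ge c\,e^{(h+\alpha\sigma-(1+\alpha)\eps')kT}.
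\]
Choose $\theta$ and $\eps'$ so that $h+\alpha\sigma-(1+\alpha)\eps'>1-\delta$. With \eqref{eq:psi} and \eqref{eq:max}, this contradicts the bound on $\re\psi_t(z)$. Thus $\re\psi(z)>0$ for every unit vector $z$, and the proof is complete. \qed

\end{document}
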